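\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The number of Huffman codes: a simpler proof]{The number of Huffman codes:\\ a simpler proof of the two-term asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elsholtz, Heuberger and Prodinger found two main terms and an explicit error term for the number of nonequivalent compact $t$-ary Huffman codes. We reprove their theorem for every $t\ge2$ by following the argument of one function along two arcs of a circle. This replaces their bootstrapping in the complex plane and their computer search. We also lower one constant from $5t^4$ to $4t^2$, and correct another for $t=3,4,5$.
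\end{abstract}
\maketitle

\section{Introduction}

\subsection{Codes, trees and unit fractions}
Fix $t\ge2$. The words of a compact prefix code over $t$ letters are the leaves of a rooted tree whose inner vertices have $t$ children each. Codes with the same word lengths are regarded as equivalent. By Kraft's equality, the classes correspond to the partitions of $1$ into powers of $1/t$. Let $c_n$ be the number of classes with $n$ inner vertices, that is, with $1+n(t-1)$ words.

If there are $b_i$ inner vertices at depth $i-1$, then there are $tb_i-b_{i+1}$ leaves at depth $i$. Hence $c_n$ counts the following sequences with sum $n$.

\begin{definition}
A sequence $(b_1,\dots,b_l)$ of positive integers is \emph{admissible} if it is empty, or if $b_1=1$ and $b_{i+1}\le tb_i$ for $1\le i<l$.
\end{definition}

For $t=2$ and $n=4$ these are $(1,1,1,1)$, $(1,1,2)$ and $(1,2,1)$.

\subsection{The growth of $c_n$}
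The leading term was found independently by Boyd \cite{Boyd}, by Koml\'os, Moser and Nemetz \cite{KMN}, and, for $t=2$, by Flajolet and Prodinger \cite{FP}; see also Tangora \cite{Tangora}. Elsholtz, Heuberger and Prodinger \cite{EHP} added a second main term and made all constants explicit. The later papers \cite{HKW,EHK} quote this result, and we know of no other proof.

The difficulty is to show that the generating function has only two poles in a certain disc. For $t\ge30$, the proof in \cite{EHP} iterates two complex fixed point equations, selects a branch of a $(t+1)$-st root, and obtains uniqueness from estimates for a derivative. For $t<30$ it runs a subdivision search in the plane with interval arithmetic.

\subsection{A note on the method}
We count the poles before locating them. On a short arc of a suitable circle, the denominator avoids the negative axis. On the rest of the circle, it winds like its leading term. This gives exactly two zeros, and sign changes show that both are real. For $t\ge16$ the verification consists of two polynomial identities. For $t\le15$ the radii in \cite{EHP} pass very close to further poles, and we need one row of function values for each $t$. The expansions of the constants are then problems in one real variable.

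The generating function, and the idea of comparing its denominator with the first three terms, come from \cite{FP,EHP}; for $t=2$ see also Andrews \cite{Andrews}. The cancellation in Section~\ref{sec:gf} is the classical reciprocity between allowed and forbidden adjacent pairs, cf.\ \cite{CSV}. The use of the argument principle in enumeration is standard \cite[Chapter~IV]{FS}. No result of \cite{EHP} is assumed.

\section{Results}

Write $[j]=1+t+\dots+t^{j-1}$ and $L=\log2$.

\begin{theorem}\label{thm:gf}
With $\Pi_j=\prod_{i=1}^j q^{[i]}/(1-q^{[i]})$, we have
\[
\sum_{n\ge0}c_nq^n=\frac{\sum_{j\ge0}(-1)^jq^{[j]}\,\Pi_j}{\sum_{j\ge0}(-1)^j\,\Pi_j}.
\]
\end{theorem}

Each $\varepsilon_j$ below is a real quantity with $|\varepsilon_j|\le1$.

\begin{theorem}\label{thm:main}
For every $t\ge2$ there are constants $\rho>\rho_2>r_3$ and $R,R_2>0$ such that
\begin{equation}\label{eq:main}
|c_n-R\rho^{n+1}-R_2\rho_2^{n+1}|\le R_3r_3^n\qquad(n\ge0).
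\end{equation}
For $t\le15$, $r_3$ and $R_3$ are as in Table~\ref{tab:values}. For $t\ge16$,
\begin{align}
r_3&=1+\frac Lt-\frac{L-L^2}{2t^2},\qquad R_3=4t^2,\notag\\
\rho_2&=r_3+\frac{4L^3+3L^2+6L}{24t^3}+\frac{2L^4+54L^3-27L^2-6L}{48t^4}+\frac{0.26}{t^5}\varepsilon_1.\label{eq:rho2}
\end{align}
For $t\ge3$,
\begin{align}
\rho&=2-\frac1{2^{t+1}}-\frac{t+3}{2^{2t+3}}-\frac{3t^2+19t+24}{2^{3t+6}}+\frac{0.28\,t^3}{2^{4t}}\varepsilon_2,\label{eq:rho}\\
R&=\frac18+\frac{t-2}{2^{t+5}}+\frac{2t^2+3t-5}{2^{2t+7}}+\frac{9t^3+45t^2+20t-68}{2^{3t+10}}+\frac{C\,t^4}{2^{4t}}\varepsilon_3,\label{eq:R}
\end{align}
where $C=1/50$ for $t\ge6$ and $C=1/18$ for $t=3,4,5$. For all $t\ge2$,
\begin{equation}\label{eq:R2}
R_2=\frac1{4t}-\frac{4L+1}{8t^2}+\frac{0.77}{t^3}\varepsilon_4.
\end{equation}
\end{theorem}

\begin{table}[htbp]
\small
\[
\begin{array}{|r|c|c|c|c|c|c|}\hline
t&r_3&R_3&\rho_2&R_2&\rho&R\\\hline
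2&1.123&36.6&1.279549&0.06124&1.7941472&0.1418532\\
3&1.098&39.0&1.211479&0.05041&1.9207125&0.1338681\\
4&1.083&58.4&1.165158&0.04240&1.9646248&0.1305243\\
5&1.074&70.7&1.134460&0.03633&1.9832940&0.1284679\\
6&1.068&50.0&1.113020&0.03169&1.9918972&0.1271300\\
7&1.063&59.6&1.097324&0.02808&&\\
8&1.059&48.1&1.085389&0.02521&&\\
9&1.056&24.0&1.076032&0.02288&&\\
10&1.053&19.7&1.068511&0.02095&&\\
11&1.050&20.1&1.062340&0.01932&&\\
12&1.047&26.6&1.057186&0.01794&&\\
13&1.044&80.6&1.052820&0.01674&&\\
14&1.042&43.3&1.049073&0.01569&&\\
15&1.040&39.0&1.045823&0.01476&&\\\hline
\end{array}
\]
\caption{The constants for small $t$. The values $r_3$ and $R_3$ are exact and are those of \cite{EHP}. The others are rounded.}\label{tab:values}
\end{table}

This is the main theorem of \cite{EHP} with two changes. First, that paper has $R_3=5t^4$ for $t\ge16$. Second, its arXiv version asserts \eqref{eq:R} with $C=1/50$ for all $t\ge3$. This is false for $t=3,4,5$: the values of $R$, ours and theirs alike, would force $\varepsilon_3\approx2.67$, $1.49$ and $1.04$.

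The numbers $\rho$ and $\rho_2$ are the only zeros of the explicit function $D$ of \eqref{eq:ND} in $(3/2,2)$ and $(r_3,3/2)$, respectively, and $R,R_2$ are given by \eqref{eq:res}. Bisection therefore yields them to any precision. The longer decimals printed in \cite{EHP} are evaluations of these same numbers. We have rechecked only the digits in Table~\ref{tab:values}, which suffice for every inequality above.

\section{Generating Function}\label{sec:gf}

\begin{proof}[Proof of Theorem~\ref{thm:gf}]
Call a sequence $(a_1,\dots,a_j)$ of positive integers \emph{steep} if $a_{i+1}>ta_i$ for $1\le i<j$, and give it the weight $(-1)^jq^{a_1+\dots+a_j}$. The numbers $e_1=a_1$ and $e_i=a_i-ta_{i-1}$ are arbitrary positive integers, and $\sum a_i=\sum e_i[j+1-i]$. So the denominator in the theorem is the total weight of all steep sequences. The numerator is the total weight of those that are empty or have $a_1\ge2$.

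The product of $\sum c_nq^n$ and the denominator enumerates pairs $(b,a)$ with $b$ admissible and $a$ steep. If the first entry of $a$ can be appended to $b$ admissibly, move it there. Otherwise, if $b$ is nonempty, move the last entry of $b$ to the front of $a$. These two moves are mutually inverse and reverse the sign. No move applies exactly when $b$ is empty and $a$ does not start with $1$. These pairs give the numerator.
\end{proof}

\section{Asymptotics}

Put $z=1/q$, $m=t+1$ and $f_j=1/(z^{[j]}-1)$. Dividing the numerator and the denominator in Theorem~\ref{thm:gf} by $f_1f_2$ gives $\sum c_nz^{-n}=N(z)/D(z)$ for $|z|>2$, where
\begin{equation}\label{eq:ND}
\begin{aligned}
D&=P-E,&P&=(z-2)(z^m-1)+1,\\
N&=Q-\tilde E,&Q&=(z-1-1/z)(z^m-1)+z^{-m},
\end{aligned}
\end{equation}
and
\[
E=f_3-f_3f_4+f_3f_4f_5-\cdots,\qquad \tilde E=z^{-[3]}f_3-z^{-[4]}f_3f_4+\cdots.
\]
These functions are holomorphic for $|z|>1$. For real $z$ with $f_3<1$ we have $0<E<f_3$.

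We work on a circle $z=re^{i\theta}$ with $1<r\le9/8$ and $s:=r^m\ge1.4$. By symmetry it suffices to consider $0\le\theta\le\pi$. We call $\theta\le\pi/m$ the \emph{short arc} and $\theta\ge\pi/m$ the \emph{long arc}.

As a series in $1/z$, $E$ is majorised by $E^*=f_3+f_3f_4+\cdots$. With $\eta=E^*(r)$ and $\kappa=r|E^{*\prime}(r)|$, we thus have
\[
|E|\le\eta,\qquad|\tilde E|\le\eta/s,\qquad|zE'|\le\kappa\qquad(|z|\ge r).
\]
Finally, write
\[
D=z^m(z-2)(1-W),\qquad W=\frac{3-z-E}{z^m(2-z)}.
\]

\subsection{Two arcs}

\begin{lemma}\label{lem:arcs}
Suppose that
\begin{enumerate}
\item[(I)] $D\notin(-\infty,0]$ on the short arc, and $\Re D>0$ at $\theta=\pi/m$;
\item[(II)] $W\notin[1,\infty)$ on the long arc.
\end{enumerate}
Then $D$ has exactly two zeros in $|z|\ge r$. They are simple and satisfy $r<\rho_2<3/2<\rho<2$. With
\begin{equation}\label{eq:res}
R=\frac{N(\rho)}{\rho^2D'(\rho)},\qquad R_2=\frac{N(\rho_2)}{\rho_2^2D'(\rho_2)},\qquad I=\frac1\pi\int_0^\pi\frac{d\theta}{|D|},
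\end{equation}
we have
\begin{equation}\label{eq:error}
|c_n-R\rho^{n+1}-R_2\rho_2^{n+1}|\le\bigl(1.23+1.94(1+\eta)I\bigr)r^n.
\end{equation}
\end{lemma}

\begin{proof}
By (I), $D(r)>0$ and the principal argument $\Arg D$ is continuous on the short arc. At $\theta=\pi/m$ we have $D=s(2-z)(1-W)$, and both $D$ and $2-z$ have positive real part. So by (II) the argument of $D$ continues along the long arc as
\[
\Arg(2-z)+(m\theta-\pi)+\Arg(1-W).
\]
At $\theta=\pi$ this equals $(m-1)\pi$. Hence $D$ has winding number $m-1$ on the full circle. Since $D\sim z^{m+1}$ at infinity, exactly two zeros lie outside. The signs $D(r)>0$, $D(3/2)<P(3/2)<0$ and $D(2)=1-E(2)>0$ locate them.

Put $b=(z-1-1/z)/(z-2)$. On the circle $|b|^2\le3/2$, because
\[
\tfrac32|z-2|^2-|z-1-1/z|^2=\Bigl(2\cos\theta-r-\frac1{2r}\Bigr)^2+2-\frac{r^2}2-\frac5{4r^2}>0.
\]
From $N=b(D-1+E)+z^{-m}-\tilde E$ we get $|N/D|\le1.23+1.94(1+\eta)/|D|$. Now move the contour in $c_n=\frac1{2\pi i}\oint_{|z|=3}z^{n-1}N/D\,dz$ to $|z|=r$.
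\end{proof}

To check (II) and bound $|D|$ at the same time, let
\[
\Delta=\inf_{\lambda\ge1}\bigl|z^m(z-2)(\lambda-W)\bigr|=\inf_{\lambda\ge1}\bigl|\lambda z^m(z-2)+3-z-E\bigr|.
\]
Then $|D|\ge\Delta$, and (II) holds wherever $\Delta>0$.

\begin{lemma}\label{lem:basic}
On the short arc, $\Re P\ge P(r)$, and hence $\Re D\ge P(r)-\eta$. On the whole circle,
\[
\Delta\ge G(\theta):=s|2-z|-|3-z|-\eta.
\]
\end{lemma}

\begin{proof}
The second claim is the triangle inequality. For the first,
\[
\Re P-P(r)=2r\sin^2\tfrac\theta2+2s\Bigl(2\sin^2\tfrac{m\theta}2-r\sin^2\tfrac{(m+1)\theta}2\Bigr).
\]
The bracket is nonnegative, since $(\sin x)/x$ decreases on $[0,\pi]$ and $r(1+1/m)^2\le\frac98\cdot\frac{16}9=2$.
\end{proof}

\subsection{The error term for $t\ge16$}

\begin{proposition}\label{prop:large}
Let $t\ge16$ and $r=2^{1/(t+1/2)}$. Then (I) and (II) hold, the constant in \eqref{eq:error} is at most $4t^2$, and $r\le r_3$.
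\end{proposition}

\begin{proof}
Put $h=1/t$ and $\tau=1/(t+\frac12)$. Taylor's formula gives $r\le1+L\tau+\frac12L^2\tau^2+0.058\tau^3$, whereas
\[
r_3-\bigl(1+L\tau+\tfrac12L^2\tau^2\bigr)=\tfrac14\tau h\bigl(L^2(h+\tau)-Lh\bigr)\ge0.06\tau^3.
\]
So $r\le r_3\le1+1/m$. Since $r^{[3]}\ge2^{t+1/2}\ge\sqrt2\,t^4$, we also have
\begin{equation}\label{eq:eta}
\eta\le0.71h^4,\qquad\kappa\le h^2.
\end{equation}

The radius is chosen so that $s=2\sqrt r$. This gives the identities
\begin{align*}
P(r)&=(\sqrt r-1)^2(2\sqrt r+3),\\
s^2|2-z|^2-|3-z|^2&=(16r^2-6r)(1-\cos\theta)-(r-1)^2(9-4r).
\end{align*}
The first expression is at least $5L^2/(2t+1)^2\ge0.56h^2$. On the long arc $1-\cos\theta\ge2/m^2$, so the second is at least $15/m^2$. As $s|2-z|+|3-z|\le11$, it follows that $G\ge h^2$ there. Lemma~\ref{lem:basic} now gives (I), (II) and $|D|\ge h^2/2$ on the whole circle. Thus $I\le2t^2$, and the claim follows.
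\end{proof}

\subsection{The error term for $t\le15$}

Here we take $r=r_3$. Table~\ref{tab:check} lists the data we need. In it, $d$ is the value of $|2-z|$ at $\theta=(2\pi-0.4)/m$, and $z_1$ is the point of the circle with $\theta=(2\pi+\alpha)/m$. Each entry is the value of an explicit expression at one point, and no $f_j$ beyond $f_6$ affects the digits shown.

\begin{table}[htbp]
\small
\[
\begin{array}{|r|c|c|c|c|c|c|r|}\hline
t&\eta\le&\kappa\le&P(r)\ge&G(\frac{12}m)\ge&msd\ge&\alpha&10^3(1-W(z_1))\\\hline
2&0.974&15.6&0.634&&11.2&0.150&4.9+0.0i\\
3&0.432&8.41&0.590&&12.69&0.210&3.7+0.5i\\
4&0.231&6.0&0.550&0.20&13.9&0.231&3.3-0.1i\\
5&0.123&4.3&0.504&0.33&15.2&0.236&3.1+0.1i\\
6&0.063&2.9&0.454&0.41&16.7&0.234&4.8+0.5i\\
7&0.032&1.9&0.409&0.43&18.3&0.229&4.3-0.2i\\
8&0.016&1.2&0.364&0.44&19.9&0.224&5.5+0.0i\\
9&0.008&0.7&0.316&0.45&21.7&0.218&11.5-0.3i\\
10&0.004&0.4&0.275&0.45&23.6&0.212&14.4-0.1i\\
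11&0.002&0.3&0.243&0.43&25.4&0.205&14.2-0.2i\\
12&0.001&0.2&0.221&0.39&27.2&0.198&10.6+0.1i\\
13&0.001&0.1&0.209&0.35&28.8&0.190&3.4-0.3i\\
14&0.001&0.1&0.182&0.34&30.8&0.183&6.4+0.0i\\
15&0.001&0.1&0.161&0.32&32.7&0.176&7.1+0.2i\\\hline
\end{array}
\]
\caption{Values on $|z|=r_3$. In the last column, both components are correct to within $0.1$.}\label{tab:check}
\end{table}

\begin{proposition}\label{prop:small}
Let $2\le t\le15$ and $r=r_3$. Then (I) and (II) hold, and the constant in \eqref{eq:error} is at most $R_3$.
\end{proposition}

\begin{proof}
The $\ell$-th \emph{window} is the part of the long arc on which
\[
-0.4\le m\theta-2\pi\ell\le0.64.
\]
For $t=2$ we also use the notation $y=z^7-1$ and $T=1-f_4+f_4f_5-\cdots$, so that $E=T/y$. Majorising $T$ as we did $E$ gives $|T-1|\le0.219$ and $|zT'|\le4.18$.

\emph{Outside the windows.} The map $M(z)=(3-z)/(2-z)$ sends our circle to the circle with diameter $[M(-r),M(r)]$. Hence
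\[
0\le\Arg M\le\arcsin\frac r{6-r^2}<0.24.
\]
Outside the windows, the angle between $z^m$ and $M$ is therefore at least $0.4$, and
\[
\Delta\ge|3-z|\sin0.4-\eta.
\]
This exceeds $0.27$ if $t\ge3$, and also if $t=2$ and $\theta\ge\pi/2$. For $t=2$ and $\pi/3\le\theta\le\pi/2$, the angle is at least $\pi/2$, so $\Delta\ge|3-z|-\eta>0.27$ as well.

\emph{The later windows.} We have $G=|2-z|(s-|M|)-\eta$, where $|2-z|$ increases and $|M|$ decreases with $\theta$. So $G$ increases once it is positive. For $t\ge4$, this gives $\Delta\ge G(12/m)\ge0.2$ in all windows with $\ell\ge2$. For $t=2$ there is no such window. For $t=3$ there is one, and we treat it like the first window, with $z_1=-r$ and $1-W(z_1)=0.0403\ldots$.

\emph{The first window.} Write $1-W(z_1)=\delta+i\beta$ and $\psi=m(\theta-\Arg z_1)$. By the table, $0.003\le\delta\le0.041$, $|\beta|\le0.0006$ and $|\psi|\le0.64$. Differentiating $z^mW=1+(1-E)/(2-z)$ along the window gives
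\[
|z^mW(z)-z_1^mW(z_1)|\le ks|\psi|,\qquad k=\frac{\kappa+r(1+\eta)/d}{msd}.
\]
For $t\ge3$ the table shows that $k\le0.72$; for $t=3$ use $d>2.18$. For $t=2$ we have $7\theta-4\pi\in[1.16,3.59]$ in the window, so $|y|\ge2.06$. There we may replace $\eta$ by $0.6$ and $\kappa$ by $6.6$, and again $k\le0.72$.

For $\lambda\ge1$,
\begin{align*}
|\lambda e^{i\psi}-1+\delta|^2&=(\lambda-1+\delta)^2+4\lambda(1-\delta)\sin^2\tfrac\psi2\\
&\ge\delta^2+(0.96\psi)^2\ge(0.5\delta+0.83|\psi|)^2.
\end{align*}
Subtracting $|\beta|$ and $k|\psi|$ from the square root, we obtain
\[
\Delta\ge sd\,(0.0009+0.11|\psi|).
\]
This completes the proof of (II). As $\psi$ ranges over an interval of length at most $1.04$, the window contributes to $I$ at most
\[
\frac2{11.2\,\pi}\int_0^{0.52}\frac{d\psi}{0.0009+0.11\psi}<2.2.
\]

\emph{The short arc for $t\ge3$.} Here $\Re D\ge P(r)-\eta>0.15$, which gives (I). Altogether $I\le1/0.15+2.2<8.9$ for $t\ge4$, and $I<11.1$ for $t=3$. The constant in \eqref{eq:error} is thus at most $32.1$ for $t=3$, at most $22.5$ for $4\le t\le8$, and at most $18.7$ for $t\ge9$. Each of these is below $R_3$.

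\emph{The short arc for $t=2$.} Let $\theta_0=0.158\ldots$ be the first zero of $\Re y$. For $0<\theta\le\theta_0$ we have $\Re y\ge0$, $\Re P\ge0.634$ and
\[
-\Im P=r\sin\theta+2r^3\sin3\theta-r^4\sin4\theta\le3.26\theta+17\theta^3\le3.7\theta.
\]
Using $yD=yP-T$ and $\sin x\ge x(1+\cos x)/2$ on $[0,\pi]$, we find
\[
\Im(yD)\ge0.634\,r^7\sin7\theta-3.7\theta(r^7\cos7\theta-1)-4.18\theta\ge1.1\theta.
\]
Thus $y$ and $yD$ both lie in the open upper half-plane, and $D\notin(-\infty,0]$. Moreover $|D|\ge1.1\theta/(1.26+15.8\theta)$. Near $\theta=0$ we use instead $D(r)=0.001697\ldots$ and $|zD'|\le16+\kappa<32$. These give $|D|\ge9\cdot10^{-5}$ for $\theta\le5\cdot10^{-5}$.

For $\theta_0\le\theta\le0.73$ we have $\Re y\le0$ and $|y|\ge2$, so $\Re E\le0.11$. For $0.73\le\theta\le\pi/3$ we have $\Re P\ge3-r-r^4+1.16r^3>1.9$. In both ranges $\Re D\ge0.5$. This proves (I), and
\[
\int_0^{\pi/3}\frac{d\theta}{|D|}\le0.56+\int_{0.00005}^{0.16}\frac{1.26+15.8\theta}{1.1\theta}\,d\theta+1.78<13.9.
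\]
Hence $I\le13.9/\pi+2/(3\cdot0.27)+2.2<9.1$, and the constant in \eqref{eq:error} is below $36.1$.
\end{proof}

\subsection{The constants}

Let $z$ be a zero of $D$ and $w=2-z$. Substituting $z^m-1=(1-E)/w$ gives
\begin{equation}\label{eq:atzero}
\begin{aligned}
N&=\frac{2z-3}{zw(1+w)}-\frac{(z-1-1/z)E}w+\frac{wE}{(1+w)(1+w-E)}-\tilde E,\\
D'&=\Bigl(\frac1w-\frac{m(1+w)}z\Bigr)+\Bigl(\frac mz-\frac1w\Bigr)E-E'.
\end{aligned}
\end{equation}
The same calculation without $E$ and $\tilde E$ shows that, at a zero of $P$, the quotient $Q/(z^2P')$ equals
\[
S(z)=\frac{2z-3}{z^2(1+w)\bigl(z-mw(1+w)\bigr)}.
\]

\begin{lemma}\label{lem:first}
Equations \eqref{eq:rho} and \eqref{eq:R} hold for $t\ge7$.
\end{lemma}

\begin{proof}
We use Lagrange's theorem \cite[\S7.32]{WW}. Let $\phi$ and $H$ be holomorphic on $|w|\le\varrho$, with $|x\phi|<\varrho$ on the boundary. Then $w=x\phi(w)$ has exactly one solution $w_0$ in this disc, and
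\[
w_0=\sum_{k\ge1}\frac{x^k}k[w^{k-1}]\phi^k,\qquad\frac{H(w_0)}{1-x\phi'(w_0)}=\sum_{k\ge0}x^k[w^k]H\phi^k.
\]
The equation $P(2-w)=0$ has this form with $x=2^{-m}$ and $\phi=(1+w)(1-w/2)^{-m}$. We may take $\varrho=1/5$, since $\xi:=5x\phi(1/5)=6\cdot1.8^{-m}<0.0545$. Choose $H=(1-2w)(2-w)^{-3}(1+w)^{-2}$. Then $\sigma=2-w_0$ satisfies
\begin{align*}
2-\sigma&=\sum_{k\ge1}A_kx^k,&A_k&=\tfrac1k[w^{k-1}](1+w)^k(1-w/2)^{-mk},\\
S(\sigma)&=\sum_{k\ge0}B_kx^k,&B_k&=\tfrac18[w^k](1-2w)(1+w)^{k-2}(1-w/2)^{-mk-3}.
\end{align*}
The terms with $k\le3$ are those displayed in \eqref{eq:rho} and \eqref{eq:R}.

For $k\ge4$ we have
\[
0\le B_k\le B_k^+:=\tfrac18[w^k](1+w)^{k-4}(1-w/2)^{-mk-3}.
\]
The lower bound holds because $[w^j](1-2w)(1-w/2)^{-\nu}\ge0$ for $\nu>3j$. The upper bound holds because $(1-2w)(1+w)^2=1-3w^2-2w^3$.

Now $A_k$ and $B_k^+$ are polynomials in $t$ of degrees $k-1$ and $k$ with nonnegative coefficients. So $2^{4t}t^{-3}A_kx^k$ and $2^{4t}t^{-4}B_k^+x^k$ decrease with $t$, and it is enough to bound the tails at $t=7$. There $A_4=344$ and $B_4^+<577$. For $k\ge5$, Cauchy's estimate on $|w|=1/5$ gives $A_kx^k\le\xi^k/(5k)$ and $B_k^+x^k\le0.083\,\xi^k$. Therefore
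\[
0\le\sum_{k\ge4}A_kx^k\le\frac{0.08\,t^3}{2^{4t}},\qquad0\le\sum_{k\ge4}B_kx^k\le\frac{0.0198\,t^4}{2^{4t}}.
\]

It remains to restore $E$ and $\tilde E$. On $[2-2^{-t},2]$, which contains $\sigma$, we have $z^m\ge2^m-m\ge248$. Hence $P'\ge200$, and $E$, $|E'|$, $|\tilde E|$ are all below $2^{-7t}$. The function
\[
\frac Q{z^2P'}=\frac{(z-1-1/z)(1-z^{-m})+z^{-2m}}{z^2(1-mw/z-z^{-m})}
\]
is bounded by $1$ on this interval, and its derivative by $m$. Since $D(\sigma)<0<D(2)$, we get $0<\rho-\sigma<2^{-7t}/200$ and $|R-S(\sigma)|<2^{-6t}$. Both errors fit within the stated bounds.
\end{proof}

\begin{lemma}\label{lem:second}
Equations \eqref{eq:rho2} and \eqref{eq:R2} hold for $t\ge16$.
\end{lemma}

\begin{proof}
Let $h=1/t$, and let $r$ be as in Proposition~\ref{prop:large}. For $0<u<1$, the equation $P(1+u)=0$ is equivalent to $u=h\Phi(u)$, where
\[
\Phi(u)=\frac u{\log(1+u)}\,\log\frac{2-u}{1-u^2}=\sum_{k\ge0}\Phi_ku^k.
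\]
We have
\[
\Phi_0=L,\quad\Phi_1=\frac{L-1}2,\quad\Phi_2=\frac58-\frac L{12},\quad\Phi_3=\frac7{16}+\frac L{24},
\]
and $\Phi_4\approx0.3515$, $\Phi_5\approx0.3021$. The first factor of $\Phi$ is $\int_0^1(1+u)^v\,dv$, so its coefficients have absolute sum at most $2$. The coefficients of the second factor are bounded by $1$. Thus $|\Phi_k|\le2$ for all $k$. On $[0,0.044]$ it follows that
\[
-0.16\le\Phi'\le0,\qquad0.35\le\Phi^*(u):=\sum_{k\ge4}\Phi_ku^{k-4}\le0.37.
\]

Let $\gamma_j$ be the coefficient of $h^j$ in \eqref{eq:rho2}. One checks that
\begin{gather*}
\gamma_1=\Phi_0,\qquad\gamma_2=\Phi_1\gamma_1,\qquad\gamma_3=\Phi_1\gamma_2+\Phi_2\gamma_1^2,\\
\gamma_4=\Phi_1\gamma_3+2\Phi_2\gamma_1\gamma_2+\Phi_3\gamma_1^3.
\end{gather*}
Put $V_2=\gamma_3+h\gamma_4$, $V_1=\gamma_2+hV_2$, $V=\gamma_1+hV_1$ and $U=hV$. Then $h\Phi(U)-U=\Theta h^5$, where
\[
\Theta=\Phi_1\gamma_4+\Phi_2(2\gamma_1V_2+V_1^2)+\Phi_3V_1(V^2+V\gamma_1+\gamma_1^2)+\Phi^*(U)V^4.
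\]
For $h\le1/16$ we have $V_2\in[0.2888,0.2906]$, $V_1\in[-0.1064,-0.0881]$ and $V\in[0.6864,0.6932]$. These give $0.23\le\Theta\le0.258$. The derivative of $u-h\Phi(u)$ lies in $[1,1.01]$, so $P$ has a zero $\sigma_2$ with
\[
0.22h^5\le\sigma_2-1-U\le0.258h^5.
\]
We have $\sigma_2>r$ and $D(\sigma_2)<0<D(r)$, so $\rho_2\in(r,\sigma_2)$. On this interval
\[
-P'=z^m\bigl(m(2-z)/z-1\bigr)+1\ge1.8t.
\]
Since $P(\rho_2)=E(\rho_2)\le\eta$, \eqref{eq:eta} gives $0<\sigma_2-\rho_2\le0.4h^5$. This proves \eqref{eq:rho2}.

Now let $\rho_2=1+u$, so that $Lh-0.107h^2\le u\le Lh$. In \eqref{eq:atzero}, the leading terms have moduli at least $0.45$ and $1.8t$. The remaining terms are bounded by $2\eta$ and $m\eta+\kappa$, respectively. By \eqref{eq:eta}, $|R_2/S(\rho_2)-1|\le h^3$. Furthermore,
\[
4tS(\rho_2)=\frac{1-2u}{Y(1+hZ)},
\]
where
\begin{align*}
Y&=(1+u)^2(1-u/2)^2(1-u)\in[1-\tfrac74u^2,\,1],\\
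Z&=\frac{1-4u+u^2}{(1-u)(2-u)}\in[\tfrac12-\tfrac43u,\,\tfrac12].
\end{align*}
Hence $4tS(\rho_2)$ is at least $(1-2Lh)(1-h/2)$ and at most
\[
(1-2Lh+0.214h^2)(1-h/2+1.18h^2)(1+0.85h^2).
\]
Both bounds are within $2.94h^2$ of $1-(2L+\frac12)h$. So $4tR_2$ is within $3.01h^2$ of this value, which proves \eqref{eq:R2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:arcs} and Propositions~\ref{prop:large} and~\ref{prop:small} give \eqref{eq:main} for all $t\ge2$. Lemmas~\ref{lem:first} and~\ref{lem:second} give the expansions, except for \eqref{eq:rho} and \eqref{eq:R} when $t\le6$, and \eqref{eq:R2} when $t\le15$.

In these cases we solve $D=0$ on the two real intervals and evaluate \eqref{eq:res}, which produces Table~\ref{tab:values}. For $t=3,4,5,6$, the error in \eqref{eq:rho} is below $0.27\,t^3/2^{4t}$, and the error in \eqref{eq:R} is $t^4/2^{4t}$ times approximately $0.053$, $0.030$, $0.021$ and $0.017$. For $2\le t\le15$, the error in \eqref{eq:R2} is below $0.7/t^3$. Finally, the inequalities $R,R_2>0$ and $\rho_2>r_3$ can be read off from the expansions and the table.
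\end{proof}

\begin{thebibliography}{99}
\bibitem{Andrews} G.~E. Andrews, \emph{The Rogers--Ramanujan reciprocal and Minc's partition function}, Pacific J. Math. \textbf{95} (1981), 251--256.
\bibitem{Boyd} D.~W. Boyd, \emph{The asymptotic number of solutions of a diophantine equation from coding theory}, J. Combin. Theory Ser. A \textbf{18} (1975), 210--215.
\bibitem{CSV} L.~Carlitz, R.~Scoville and T.~Vaughan, \emph{Enumeration of pairs of sequences by rises, falls and levels}, Manuscripta Math. \textbf{19} (1976), 211--243.
\bibitem{EHK} C.~Elsholtz, C.~Heuberger and D.~Krenn, \emph{Algorithmic counting of nonequivalent compact Huffman codes}, arXiv:1901.11343.
\bibitem{EHP} C.~Elsholtz, C.~Heuberger and H.~Prodinger, \emph{The number of Huffman codes, compact trees, and sums of unit fractions}, IEEE Trans. Inform. Theory \textbf{59} (2013), 1065--1075; arXiv:1108.5964.
\bibitem{FP} P.~Flajolet and H.~Prodinger, \emph{Level number sequences for trees}, Discrete Math. \textbf{65} (1987), 149--156.
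\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
\bibitem{HKW} C.~Heuberger, D.~Krenn and S.~Wagner, \emph{Canonical trees, compact prefix-free codes and sums of unit fractions: a probabilistic analysis}, arXiv:1503.08791.
\bibitem{KMN} J.~Koml\'os, W.~Moser and T.~Nemetz, \emph{On the asymptotic number of prefix codes}, Mitt. Math. Sem. Giessen \textbf{165} (1984), 35--48.
\bibitem{Tangora} M.~C. Tangora, \emph{Level number sequences of trees and the lambda algebra}, European J. Combin. \textbf{12} (1991), 433--443.
\bibitem{WW} E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.
\end{thebibliography}

\end{document}
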